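\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Deff}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\fa}{\forall}
\newcommand{\ra}{\rightarrow}
\newcommand{\res}{{\upharpoonright}}

\title{\bf On a Short Local Sentence for Kurepa Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finkel constructed a local sentence which has a model of order type $\om_2$
exactly when a Kurepa tree exists. He deduced that, if an inaccessible cardinal
is consistent, then $ZFC+GCH$ does not determine the local theory of $\om_2$.
We give a short proof of this theorem. Our sentence consists of two structural
clauses and three axioms, and it needs no auxiliary local sentence. The main
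point is that one axiom, saying that the branches listed before any given branch
can be made disjoint, both separates the branches and forces the set of levels
to have cofinality $\om_1$.
\end{abstract}

\section{Introduction}

Ressayre \cite{ress} called a universal sentence \emph{local} when the
substructures of its models are generated in a bounded number of steps. His
stretching theorems reduce several questions about the well ordered models of
such a sentence to questions about its finite models. In this way Finkel and
Ressayre \cite{fr} showed that, for $\alpha<\om^\om$, one can decide whether a
local sentence has a model of order type $\alpha$. Some stretching principles,
by contrast, have the strength of Mahlo cardinals of finite order \cite{fr,ft}.

At $\om_2$ the answer depends on set theory, as Gurevich, Magidor and Shelah
\cite{gms} had found for monadic logic. The main result of Finkel's paper
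\cite[Theorems 4.2 and 4.5]{fin} is that some local sentence has a model of order
type $\om_2$ if and only if there is a Kurepa tree. Hence, granted the consistency
of an inaccessible cardinal, $ZFC+GCH$ does not decide whether this sentence has
such a model. The aim of this paper is to give a simpler proof of that result.

The sentence of \cite{fin}, which is the closest earlier work, has eleven function
symbols and thirty-four clauses. One of these clauses incorporates a further
sentence of ten clauses bounding an order type by $\om_1$, and that sentence
incorporates one from \cite{fr} bounding an order type by $\om$. A model contains
the tree, its order and its partition into levels. Separate functions bound the
height of the tree, make it uncountable, and tell its branches apart. The first
order and infinitary codings of Kurepa trees in \cite[Theorem 7.2.13]{ck} and
\cite{ss} are also related. As presented in \cite{ss}, they too place the tree in
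the model and control cardinalities through maps on initial segments, and they
are not local.

We make two changes. First, our models contain no tree. They only record, for
each branch and each level, a label for the node through which the branch passes.
Second, we require that the branches listed before any given branch become
pairwise disjoint when an initial part is removed from each. This requirement
makes the branches distinct. It also gives the set of levels uncountable
cofinality, since only countably many disjoint branches can cross one level. So
the sentence for $\om_1$ and the other cardinality constraints can be dropped.

Several ingredients are not new. The use of Kurepa trees for this problem is
Finkel's. That a local sentence with a binary function can bound an order type by
$\om$ is due to Finkel and Ressayre \cite{fr}; our clause (3) is a pared-down device
of the same kind, which we verify directly. Labelling the nodes of each level by
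integers, and disjointing $\aleph_1$ branches by a diagonal argument, are standard
in set theory. Obtaining locality from functions that lead from higher sorts to
lower ones is the idea behind stratified vocabularies \cite{ars}. Our
contribution is the use of disjointing as an axiom, and the short proof that
results.

Section 2 contains the definitions and the classical consistency results for
Kurepa trees. Section 3 contains the whole proof of the theorem. Section 4 is a
supplement concerning ordinals above $\om_2$.

\section{Review of previous results}

Signatures are finite and contain a binary relation symbol $<$. For a structure
$M$ and a subset $Z$ of its domain, let $cl^1(Z,M)$ consist of $Z$, the constants
of $M$, and the values of the functions of $M$ at tuples from $Z$. Put
$cl^{n+1}(Z,M)=cl^1(cl^n(Z,M),M)$ and $cl(Z,M)=\bigcup_{n\geq 1}cl^n(Z,M)$.

\begin{Deff}[\cite{ress}]\label{defloc}
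A first order sentence $\vp$ is \emph{local} if there is an integer $n\geq 1$ such
that, for every model $M$ of $\vp$ and every subset $Z$ of its domain,
\begin{enumerate}
\item[(a)] $cl(Z,M)$ is a model of $\vp$, and
\item[(b)] $cl(Z,M)=cl^n(Z,M)$.
\end{enumerate}
\end{Deff}

Every universal sentence satisfies (a). An \emph{$\alpha$-model} is a model which
$<$ well orders in type $\alpha$. The \emph{local theory of $\alpha$} is the set of
local sentences that have an $\alpha$-model.

A \emph{tree} is a partial order in which the predecessors of each node are well
ordered. Its level $T_\alpha$ consists of the nodes whose predecessors have order
type $\alpha$. A \emph{branch} $B$ is a chain meeting every nonempty level, and
$B(\alpha)$ denotes its node in $T_\alpha$. Two branches that share a node agree at
all lower levels, so two distinct branches differ at all sufficiently high levels.
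A \emph{Kurepa tree} is a tree of height $\om_1$ with countable levels and at least
$\aleph_2$ branches. Throughout, ``countable'' includes ``finite''.

As in \cite{fin}, the following classical theorem serves only to pass from Kurepa
trees to independence.

\begin{The}[Solovay; Silver \cite{sil}; see \cite{dev}]\label{kurepa}
\leavevmode
\begin{enumerate}
\item If $ZF$ is consistent, then $ZFC+GCH$ is consistent with the existence of a
Kurepa tree.
\item If $ZFC$ is consistent with the existence of an inaccessible cardinal, then
$ZFC+GCH$ is consistent with the nonexistence of Kurepa trees.
\end{enumerate}
\end{The}

\section{The local theory of $\om_2$}

\begin{The}\label{main}
There is a local sentence $\Phi$ for which $ZFC$ proves that $\Phi$ has an
$\om_2$-model if and only if there is a Kurepa tree.
\end{The}

The signature of $\Phi$ consists of $<$, three constants $a,b,c$, and three binary
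function symbols $r,h,g$. The constants cut a model into four intervals, each
defined without quantifiers:
\[
D=\{u\mid u<a\},\qquad N=[a,b),\qquad L=[b,c),\qquad X=\{u\mid c\leq u\}.
\]
The sentence $\Phi$ is the conjunction of the following clauses.

\begin{enumerate}
\item[(1)] $<$ is a strict linear order, and $a<b<c$.
\item[(2)] $r$ maps $N\times N$ into $D$, $h$ maps $X\times L$ into $N$, and $g$ maps
$X\times X$ into $L$. On all other pairs, each function returns its first argument.
\item[(3)] $\fa k,m,n\in N\ [\,k<m<n\ra r(n,m)<r(n,k)\,]$.
\item[(4)] $\fa y,z\in X\ \fa\alpha,\beta\in L\
[\,(\beta<\alpha\wedge h(y,\alpha)=h(z,\alpha))\ra h(y,\beta)=h(z,\beta)\,]$.
\item[(5)] $\fa x,y,z\in X\ \fa\alpha\in L$\\
\hspace*{1em}$[\,(y<z<x\wedge g(x,y)\leq\alpha\wedge g(x,z)\leq\alpha)\ra
h(y,\alpha)\neq h(z,\alpha)\,]$.
\end{enumerate}

The intended reading is that $X$ is a set of branches, $L$ a set of levels and $N$ a
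set of labels, with $h(y,\alpha)$ the label of the node of $y$ at level $\alpha$.
Clause (3) keeps $N$ countable, and $D$ only stores the values of $r$. Clause (4)
says that branches which meet at some level agree below it. Clause (5) says that
the branches $y<x$ become pairwise disjoint when each is kept only from level
$g(x,y)$ upwards.

Theorem \ref{main} follows from the next three lemmas.

\begin{Lem}\label{local}
The sentence $\Phi$ is local.
\end{Lem}

\begin{proof}
Each clause is universal. Given a subset of a model, add the constants, then apply
$g$, then $h$, then $r$, once each. By (2), the last three steps add new elements
only to $L$, to $N$ and to $D$ respectively. Thus, once a function has been applied,
nothing more is added to the intervals on which it acts nontrivially. The resulting
set is therefore closed, and Definition \ref{defloc} holds with $n=4$.
\end{proof}

\begin{Lem}\label{totree}
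If $\Phi$ has an $\om_2$-model, then there is a Kurepa tree.
\end{Lem}

\begin{proof}
In such a model, $X$ is a nonempty final segment and so has order type $\om_2$, while
$L$ is nonempty and bounded and so has at most $\aleph_1$ elements.

\emph{The set $N$ is countable.} If some $n\in N$ had infinitely many predecessors in
$N$, they would include a sequence $m_0<m_1<\cdots$. Then (3) would give
$r(n,m_0)>r(n,m_1)>\cdots$, which is impossible in a well order. So $N$ has order
type at most $\om$.

\emph{The set $L$ has cofinality $\om_1$.} For $x\in X$ and $\alpha\in L$, let
\[
Y(x,\alpha)=\{y\in X\mid y<x \text{ and } g(x,y)\leq\alpha\}.
\]
By (5), the map $y\mapsto h(y,\alpha)$ injects $Y(x,\alpha)$ into $N$, so $Y(x,\alpha)$
is countable. Fix $x$ with uncountably many predecessors in $X$. For any cofinal
$C\subseteq L$, the sets $Y(x,\alpha)$ with $\alpha\in C$ cover these predecessors, so
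$C$ is uncountable. As $L$ has at most $\aleph_1$ elements, it has an increasing
cofinal sequence $(\alpha_\xi)_{\xi<\om_1}$.

\emph{The tree.} For $y\in X$ define $s_y:\om_1\ra N$ by $s_y(\xi)=h(y,\alpha_\xi)$, and
order
\[
T=\{s_y\res\xi\mid y\in X,\ \xi<\om_1\}
\]
by inclusion. This is a tree of height $\om_1$, with levels
$T_\xi=\{s_y\res\xi\mid y\in X\}$. By (4), the node $s_y\res\xi$ is determined by the
label $s_y(\xi)\in N$, so each level is countable. Given $y<z$ in $X$, choose $x>z$ and
then $\xi$ with $\alpha_\xi\geq g(x,y),g(x,z)$. By (5), $s_y(\xi)\neq s_z(\xi)$. Hence
the $\aleph_2$ branches $\{s_y\res\xi\mid\xi<\om_1\}$, for $y\in X$, are distinct.
\end{proof}

\begin{Lem}\label{tomodel}
If there is a Kurepa tree, then $\Phi$ has an $\om_2$-model.
\end{Lem}

\begin{proof}
Let $T$ be a Kurepa tree. On the ordinal $\om_2$ put $a=\om$, $b=\om+\om$ and $c=\om_1$.
It suffices to define each function on its domain in (2). Set
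$r(\om+i,\om+j)=|i-j|$ for $i,j<\om$. Then (3) holds.

Choose distinct branches $B_y$ of $T$ for $y\in X$, and injections
$e_\alpha:T_\alpha\ra N$ for $\alpha\in L$. Set $h(y,\alpha)=e_\alpha(B_y(\alpha))$. Then
$h(y,\alpha)=h(z,\alpha)$ if and only if $B_y(\alpha)=B_z(\alpha)$, so (4) holds.

Fix $x\in X$, and list $\{y\in X\mid y<x\}$ without repetition as
$(y_\xi)_{\xi<\lambda}$, where $\lambda\leq\om_1$. Each $\xi<\lambda$ is countable and $L$
is a final segment of $\om_1$, so we can choose $g(x,y_\xi)\in L$ large enough that
\[
B_{y_\xi}(\alpha)\neq B_{y_\eta}(\alpha)
\quad\text{whenever } \eta<\xi \text{ and } g(x,y_\xi)\leq\alpha<\om_1 .
\]
For $y\geq x$ put $g(x,y)=b$. Given $y<z<x$ in $X$, apply this property to whichever
of $y,z$ comes later in the list. This gives (5).
\end{proof}

This completes the proof of Theorem \ref{main}. Together with Theorem \ref{kurepa}, it
yields Finkel's independence theorem.

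\begin{The}\label{indep}
If $ZFC$ is consistent with the existence of an inaccessible cardinal, then $ZFC+GCH$
neither proves nor refutes that $\Phi$ has an $\om_2$-model. In particular, it does
not determine the local theory of $\om_2$.
\end{The}

\begin{Rem}
The three domains in (2) are disjoint, so $r$, $h$ and $g$ can be merged into one binary
function. Theorems \ref{main} and \ref{indep} therefore hold in a signature with only
the order, three constants and one binary function symbol. For local sentences whose
function symbols are at most unary, the existence of an $\om_2$-model is decidable
\cite[Section 3]{fin}.
\end{Rem}

\section{Ordinals above $\om_2$}

Finkel's sentence has one further property, which is not part of the theorem just
proved: it has no well ordered model longer than $\om_2$. This property and the
equivalence of Theorem \ref{main} are all that he uses to transfer the independence to
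larger ordinals \cite[Theorems 4.6 and 4.7]{fin}. Two more clauses give our sentence the
same property, so those transfers apply to it as well. The clauses use projections, as
in \cite{fr}, and injections of initial segments, as in \cite{fin}.

\begin{Pro}
There is a local sentence $\Phi'$ which has no $\alpha$-model for $\alpha>\om_2$, and
which has an $\om_2$-model if and only if there is a Kurepa tree.
\end{Pro}

\begin{proof}
Add unary function symbols $p,q$ and a binary function symbol $t$. Let $\Phi'$ be the
conjunction of $\Phi$ with the following universal clauses.
\begin{enumerate}
\item[(6)] $p$ and $q$ map $D$ into $N$ and are the identity elsewhere. The map
$d\mapsto(p(d),q(d))$ is a two-sided inverse of $r:N\times N\ra D$.
\item[(7)] $t$ maps $L\times L$ into $N$ and returns its first argument elsewhere. For
$\gamma<\beta<\alpha$ in $L$, we have $t(\alpha,\beta)\neq t(\alpha,\gamma)$.
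\end{enumerate}
To close a set, proceed as in Lemma \ref{local}, applying $p,q,t$ in the same step as
$h$. By (6), the elements that $r$ adds in the last step have their images under $p$ and
$q$ in the set already. So $\Phi'$ is local.

Consider a well ordered model of $\Phi'$. As in Lemma \ref{totree}, $N$ and all the sets
$Y(x,\alpha)$ are countable. By (6), $D$ is countable, and by (7), $L$ has order type at
most $\om_1$. The predecessors in $X$ of any $x\in X$ are covered by the sets
$Y(x,\alpha)$ for $\alpha\in L$. Hence every element has at most $\aleph_1$ predecessors,
and the model has order type at most $\om_2$.

An $\om_2$-model of $\Phi'$ yields a Kurepa tree by Lemma \ref{totree}. Conversely, take
the model of Lemma \ref{tomodel} and redefine $r$ as follows. List $N\times N$ in type
$\om$ by increasing maximum, with pairs of equal maximum in decreasing lexicographic
order, and let $r(n,m)$ be the position of $(n,m)$. Then (3) still holds, and $r$ is a
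bijection onto $D=\om$, which gives $p$ and $q$. Finally, $t$ exists because every proper
initial segment of $L$ is countable.
\end{proof}

\end{document}
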